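\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}[1]{_{#1\rangle}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\begin{center}
{\large\bf BRST OPERATOR AND BAR COMPLEX\\
OF A QUANTUM LIE ALGEBRA: A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
By a theorem of Gorbounov, Isaev and Ogievetsky, the q-antisymmetric chains of
a quantum Lie algebra form a subcomplex of the bar complex, and the BRST
operator $Q$ squares to zero and realizes the differential of this subcomplex.
We give a short proof. The first assertion is a telescoping sum. For the
others we write the differential in normally ordered form. The Cartan identity
then gives a one-step recursion for the coefficients, and each step produces
one factor of the known product formula for $Q$.
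\end{abstract}

\section{Introduction}

In a quantum Lie algebra the commutator is formed with a braid matrix $\sigma$
in place of the permutation. Such algebras describe the invariant vector
fields of the Woronowicz calculus \cite{Wor}. Their standard complex and BRST
operator $Q$ were introduced in \cite{BIO,IO1}, where the coefficients of $Q$
are fixed by a recurrence. A closed formula was found in \cite{IO2}.

The main theorem of Gorbounov, Isaev and Ogievetsky
\cite[Propositions 4 and 5]{GIO} says that the bar differential $b$ preserves
q-antisymmetric chains, that $Q^2=0$, and that antisymmetrization carries $Q$
to $b$. The first assertion is proved there by a double induction with quantum
shuffles and Jucys--Murphy elements. The others rest on the recurrence, which
is extracted from a partial expansion of $Q^2$, and on an identity in the
braid group algebra showing that the closed formula solves it.

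We use none of these results. We compute $b$ on antisymmetric chains by a
telescoping sum, and observe that the corresponding operator $d$ on the
standard complex obeys the Cartan identity
$d(\phi\gamma_j)+(d\phi)\gamma_j=\phi\chi_j$. The main point is that this
linear identity, written for the normally ordered coefficients of $d$, is the
product formula for $Q$ read one factor at a time.

Several ingredients have precedents. The derivation $\gamma_j\mapsto\chi_j$ is
the classical differential of the standard complex \cite[Ch.~XIII]{CE}.
Braided differentials of the shape (\ref{bform}) below were studied by Lebed
\cite{L1}. For set-theoretic braidings, the quantum symmetrizer is a chain map
to the bar complex by Farinati and Garc\'{\i}a Galofre \cite{FG}; a normalized
version is in \cite{L2}. Our Lemma 1 adapts the usual comparison of the bar
complex with the normalized one. The Cartan identity for $Q$ was checked for
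$U_q(gl(N))$ in \cite{BIO}. Closest to our Section 5 is the observation of
Isaev, Krivonos and Ogievetsky \cite[Section 2]{IKO} that $Q-\Omega^i\chi_i$
is an extra ghost, whose expansion is fixed by its commutation relations; for
the solution they refer to earlier work. Finally, normally ordered series with
iterated deformed commutators as coefficients are familiar from the number
operators of quon algebras \cite{Zag,MPS}.

Sections 2 and 3 contain the definitions. Section 4 treats the bar complex and
Section 5 the operator $Q$. The Appendix verifies that the defining relations
of the standard complex are consistent, which is presupposed in \cite{GIO}.

\section{Definitions and notation}

The ground field is arbitrary. Latin indices run over $1,\dots,N$, Greek
indices over $0,\dots,N$, and repeated indices are summed. As in \cite{Ber},
let $R$ be the matrix with components
\begin{equation}\label{R}
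R^{kl}_{ij}=\sigma^{kl}_{ij},\qquad R^{0k}_{ij}=C^k_{ij},\qquad
R^{0\alpha}_{\beta0}=R^{\alpha0}_{0\beta}=\delta^\alpha_\beta ,
\end{equation}
all others being zero. We assume $R_1R_2R_1=R_2R_1R_2$, where $R_k$ acts in
positions $k,k+1$. The {\it quantum Lie algebra} $\U$ is the unital algebra
with generators $\chi_i$ and relations
\begin{equation}\label{qla}
\chi_i\chi_j-\sigma^{kl}_{ij}\chi_k\chi_l=C^k_{ij}\chi_k .
\end{equation}

A {\it column} is a family $u=(u_{\alpha_1\dots\alpha_n})$ of elements of a
vector space. Matrices act by
$(Ru)_{\alpha\beta}=R_{\alpha\beta}^{\mu\nu}u_{\mu\nu}$. In a product of
columns the indices are concatenated, and a subscript $k\rangle$ marks the
position of an index.

A column with Latin indices is always {\it extended by zero}; for example
$\chi_0=0$. By (\ref{R}), $R_k$ preserves the class of such columns and acts
on it as $\sigma_k$. We put $s_k=-R_k$, and use the same letter for
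$-\sigma_k$ on this class. The sign $\doteq$ means equality of the components
whose indices are all Latin. Put $\epsilon_\alpha=\delta^0_\alpha$ and
$L=\epsilon+\chi$. By (\ref{R}), for any $u$,
\begin{equation}\label{eps}
R_1\,u\p1\epsilon\p2=\epsilon\p1u\p2 .
\end{equation}

The antisymmetrizer is $A_n=\sum_{w\in S_n}s_w$, where $s_w$ is the product of
the $s_k$ along a reduced word for $w$. We write
$x\p1\wedge\dots\wedge x\p n=A_n\,x\p1\otimes\dots\otimes x\p n$. Let a prime
denote the shift $s_k\mapsto s_{k+1}$, and put
\[
c_n=s_1\cdots s_n,\qquad f_n=\sum_{k=1}^n s_k\cdots s_{n-1},\qquad
\bar f_n=\sum_{k=1}^n s_{k-1}\cdots s_1 ,
\]
empty products being $1$. Splitting $S_n$ into cosets shows that each $1+s_k$
with $k<n$ is a right factor of $A_n$, and that
\begin{equation}\label{A}
A_n=f_nA_{n-1}=\bar f_nA'_{n-1}=A'_{n-1}(c_0+\dots+c_{n-1}).
\end{equation}
The braid relations give
\begin{equation}\label{shift}
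c_nB=B'c_n\qquad\mbox{for every polynomial $B$ in $s_1,\dots,s_{n-1}$.}
\end{equation}

A column $q$ with $n$ Latin indices is {\it antisymmetric} if $q=A_nz$ for
some column $z$ with Latin indices. By linear algebra, this means that $vq=0$
for every numerical row $v$ with Latin indices such that $vA_n=0$, where $A_n$
is formed with $\sigma$.

\section{Exterior extension and BRST operator}

To write down $Q$ one needs, as in \cite{GIO}, that
\begin{equation}\label{hyp}
\sigma\ \mbox{ is invertible and }\ C=(1-\sigma)\,t\
\mbox{ for some tensor }t^k_{ij}.
\end{equation}
Indeed, $\sigma^{-1}$ enters the ghost relations, and $-t$ is the coefficient
of the cubic ghost term of $Q$. Section 4 does not use (\ref{hyp}).

The exterior extension $\E$ is generated by $\U$ and ghosts
$\gamma_i,\Omega^i$. Put $\gamma_{[n]}=\gamma\p1\cdots\gamma\p n$ and
$\Omega^{[n]}z=\Omega^{i_n}\cdots\Omega^{i_1}z_{i_1\dots i_n}$. The relations
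are
\begin{gather}
v\gamma_{[n]}=0\ \mbox{ if }vA_n=0,\qquad
\Omega^{[n]}z=0\ \mbox{ if }A_nz=0,\label{wedge}\\
\gamma\p1L\p2=R_1\,L\p1\gamma\p2,\qquad
\chi_j\Omega^i=\Omega^pR^{\alpha i}_{pj}L_\alpha,\label{cross}\\
\gamma_j\Omega^i=\delta^i_j+\Omega^p(s^{-1})^{ki}_{pj}\,\gamma_k ,\label{go}
\end{gather}
where $v,z$ are numerical, and $s=-\sigma$ in (\ref{wedge}) and (\ref{go}).
Thus the $\gamma_i$ generate the wedge algebra $\Lambda=\bigoplus\Lambda^n$,
in which $\gamma_{[n]}$ is identified with
$\gamma\p1\wedge\dots\wedge\gamma\p n$.

The {\it standard complex} is the subalgebra $F$ generated by the $\chi_i$ and
$\gamma_i$. One has (see the Appendix)
\begin{equation}\label{F}
F=\bigoplus_nF_n,\qquad F_n=\U\otimes\Lambda^n,\qquad
\E=F\oplus\sum_i\Omega^i\E .
\end{equation}
So $\E$ acts on $F=\E/\sum_i\Omega^i\E$ from the right. To find $\phi\cdot e$,
move the $\Omega$'s in $\phi e$ to the left and discard the terms that still
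contain them. This action is left $\U$-linear, and each $\Omega^i$ lowers the
degree by one. By (\ref{wedge}), {\it a left $\U$-linear map on $F_n$ is the
same thing as an antisymmetric column}, namely its value on $\gamma_{[n]}$.

If $z$ has entries in $F$, then $\Omega^{[n]}z$ depends only on the
antisymmetric column $q=A_nz$, and we denote it by $\Omega^{\otimes n}q$.
Every element of $\E$ is a {\it normally ordered} sum
$\sum_n\Omega^{\otimes n}q_n$. If $\sigma$ has finite height $h$, that is,
$A_n=0$ for $n>h$, then all such sums stop at $n=h$. Otherwise we allow formal
series. They act on $F$, and they can be multiplied, because only finitely
many terms of a product contribute to each degree in $\Omega$.

The BRST operator is
\begin{gather}
Q=\Omega^i\chi_i+\sum_{n\ge2}(-1)^n\,\Omega^{\otimes n}y_n,\qquad
y_n=Y_n\,\gamma_{[n-1]}\,\epsilon\p n,\label{Q}\\
Y_n=(1-s_{n-1}^2)(1-s_{n-2}s_{n-1}^2)\cdots
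(1-s_1\cdots s_{n-2}s_{n-1}^2).\notag
\end{gather}
This is the formula of \cite[Section 4]{GIO}, with $n=r+1$. It makes sense
only if the $y_n$ are antisymmetric, and we shall prove this too.

\section{Relation to the bar complex}

The bar differential, with the signs of \cite{GIO}, is
\[
b(a_0\otimes\dots\otimes a_n)=(-1)^{n-1}\sum_{k=0}^{n-1}(-1)^k\,
a_0\otimes\dots\otimes a_ka_{k+1}\otimes\dots\otimes a_n .
\]
The {\it q-antisymmetric chains} are the linear combinations of the entries of
the columns $a\otimes\chi\p1\wedge\dots\wedge\chi\p n$, $a\in\U$.

\head{Proposition 1.}{\it The q-antisymmetric chains form a subcomplex of the
bar complex. Explicitly,}
\begin{equation}\label{bform}
b\,(a\otimes\chi\p1\wedge\dots\wedge\chi\p n)\doteq
(-1)^{n-1}\bar f_n\;aL\p1\otimes\chi\p2\wedge\dots\wedge\chi\p n .
\end{equation}

\head{Proof.}Write $L=\chi+\epsilon$ on the right. Since
$A_n=\bar f_nA'_{n-1}$, the term $k=0$ of $b$ gives the part with $\chi$. The
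other terms give the part with $\epsilon$, by the following lemma for
$x_i=\chi_i$ and $m_{ij}=\chi_i\chi_j$. $\bullet$

\head{Lemma 1.}{\it Let $x_i$ and $m_{ij}$ be vectors with
$(1-\sigma)m=Cx$. Then}
\[
A_n\sum_{k=1}^{n-1}(-1)^k\,
x\p1\otimes\dots\otimes m\p{k,k+1}\otimes\dots\otimes x\p n
\doteq\bar f_n\,\epsilon\p1\,x\p2\wedge\dots\wedge x\p n .
\]

\head{Proof.}By (\ref{R}), the hypothesis says that $1+s_1$ annihilates the
column $m\p{12}+\epsilon\p1x\p2+x\p1\epsilon\p2$. Let $E_k$ be obtained from
$A_n\,x\p1\otimes\dots\otimes x\p n$ by replacing the factor $x\p k$ with the
scalar $\epsilon\p k$. As $1+s_k$ is a right factor of $A_n$, the $k$-th term
on the left equals $(-1)^{k-1}(E_k+E_{k+1})$. The sum therefore telescopes to
$E_1+(-1)^nE_n$.

By $A_n=\bar f_nA'_{n-1}$, the column $E_1$ is the right-hand side. For $E_n$
use $A_n=f_nA_{n-1}$. By (\ref{eps}), each term of $f_n$ merely moves
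$\epsilon$ to some position, up to sign. Since $\epsilon\doteq0$, we get
$E_n\doteq0$. $\bullet$

\section{BRST operator from the Cartan identity}

Define
\[
{\bf i}\,(a\gamma_{[n]})=a\otimes\chi\p1\wedge\dots\wedge\chi\p n .
\]
This maps $F$ onto the subcomplex of Proposition 1. It is induced by
$\gamma_i\mapsto\chi_i$ in each tensor factor. Hence it is bijective exactly
when the $\chi_i$ are a basis of their span in $\U$, as they are taken to be
in \cite{GIO}. The next proposition holds even without that assumption.

\head{Proposition 2.}{\it Assume (\ref{hyp}). The columns $y_n$ are
antisymmetric, and the operator (\ref{Q}) has the following properties:
\begin{itemize}
\item[1.] $b\,({\bf i}\,\phi)={\bf i}\,(\phi\cdot Q)$ for all $\phi\in F$;
\item[2.] $Q^2=0$.
\end{itemize}}

We need one lemma on normal ordering. For a column $u$, let $(u)_j$ be the
column obtained by setting the last index equal to $j$.

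\head{Lemma 2.}{\it (a) Let $q$ be an antisymmetric column with $n$ indices
and entries in $F$. Then
\begin{equation}\label{comm}
\gamma_j\,\Omega^{\otimes n}q=\Omega^{\otimes(n-1)}(c_{n-1}^{-1}\,q)_j
+\Omega^{\otimes n}(c_n^{-1}\,\gamma q)_j ,
\end{equation}
the first term being absent for $n=0$.

(b) Every left $\U$-linear map $F\to F$ is the action of
$\sum_{n\ge0}\Omega^{\otimes n}q_n$ for exactly one sequence of antisymmetric
columns $q_n$ with entries in $F$.}

\head{Proof.}(a) Let $q=A_nz$. Applying (\ref{go}) $n$ times gives
\begin{equation}\label{push}
\gamma_j\,\Omega^{[n]}z=\Omega^{[n-1]}(gz)_j
+\Omega^{[n]}(c_n^{-1}\,\gamma z)_j ,
\end{equation}
where
\[
g=1+s_{n-1}^{-1}+\dots+s_{n-1}^{-1}\cdots s_1^{-1}
=c_{n-1}^{-1}(c_0+\dots+c_{n-1}).
\]
By (\ref{shift}) and (\ref{A}),
\begin{equation}\label{Ag}
A_{n-1}\,g=c_{n-1}^{-1}A_n,\qquad A_n\,c_n^{-1}=c_n^{-1}A'_n ,
\end{equation}
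so (\ref{push}) is (\ref{comm}).

(b) The element $\Omega^{\otimes n}q$ annihilates $F_m$ for $m<n$. By
(\ref{comm}) and induction, it sends $\gamma_{[n]}$ to $\Delta^{-1}q$, where
$\Delta=c_{n-1}\cdots c_1$ is the half twist. Since
$\Delta s_k=s_{n-k}\Delta$, the matrix $\Delta$ commutes with $A_n$, and so
acts bijectively on antisymmetric columns. Thus, once $q_0,\dots,q_{n-1}$ are
chosen, exactly one $q_n$ gives the prescribed map on $F_n$. $\bullet$

\head{Proof of Proposition 2.}{\it Step 1: the differential.} Guided by
(\ref{bform}), define a left $\U$-linear map $d:F\to F$ by $d1=0$ and
\begin{equation}\label{d}
d\gamma_{[n]}\doteq(-1)^{n-1}\bar f_n\,L\p1\gamma\p2\cdots\gamma\p n .
\end{equation}
This is legitimate because the Latin components on the right form an
antisymmetric column. Indeed, the part with $\chi$ is
$\pm A_n\,\chi\p1\otimes\gamma\p2\otimes\dots\otimes\gamma\p n$, and the part
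with $\epsilon$ is antisymmetric by Lemma 1 for $x=\gamma$, $m=t\gamma$. By
(\ref{bform}),
\[
b\circ{\bf i}={\bf i}\circ d .
\]
Relation (\ref{cross}) gives
$R_{k-1}\cdots R_1\,L\p1\gamma\p2\cdots\gamma\p k=\gamma_{[k-1]}L\p k$.
Hence (\ref{d}) reads
$d\gamma_{[n]}=\sum_k(-1)^{n-k}\gamma\p1\cdots\chi\p k\cdots\gamma\p n$,
and we obtain the Cartan identity
\begin{equation}\label{cartan}
d(\phi\gamma_j)+(d\phi)\gamma_j=\phi\chi_j,\qquad\phi\in F .
\end{equation}

{\it Step 2: $d$ is the action of $Q$.} By Lemma 2(b), $d$ is the action of
some $D=\sum_n\Omega^{\otimes n}q_n$, and $q_0=d1=0$. By (\ref{comm}),
\[
\gamma_jD+D\gamma_j=\sum_{n\ge0}\Omega^{\otimes n}
\bigl(c_n^{-1}q_{n+1}+c_n^{-1}\,\gamma q_n+q_n\gamma\bigr)_j .
\]
By (\ref{cartan}) this acts as $\chi_j$. The uniqueness in Lemma 2(b) gives
\begin{equation}\label{rec}
q_1=\chi,\qquad q_{n+1}=-(\gamma q_n+c_n\,q_n\gamma)\quad(n\ge1).
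\end{equation}
In particular $q_2=-\gamma\p1\chi\p2+\sigma\chi\p1\gamma\p2=-C\gamma$.

On the other hand,
$y_2=\gamma\p1\epsilon\p2-R_1\,\epsilon\p1\gamma\p2=-C\gamma$ by (\ref{eps})
and (\ref{R}); the components with a zero index vanish. Splitting off the last
factor of $Y_{n+1}$ and using (\ref{shift}), we have
\[
Y_{n+1}=Y'_n(1-c_ns_n)=Y'_n+c_nY_nR_n .
\]
Apply this to $\gamma_{[n]}\epsilon\p{n+1}$ and use (\ref{eps}):
\[
y_{n+1}=\gamma y_n+c_n\,y_n\gamma .
\]
Comparison with (\ref{rec}) gives $q_n=(-1)^ny_n$ for all $n\ge2$. So the
$y_n$ are antisymmetric and $D=Q$. This proves assertion 1.

{\it Step 3: $Q^2=0$.} By Lemma 2(b) it suffices to show that $d^2=0$. When
${\bf i}$ is injective, this follows from $b^2=0$.

In general, we first show that $d(\phi\chi_j)=(d\phi)\chi_j$. This is clear on
$F_0$. If it holds for $\phi$, then (\ref{cross}), (\ref{cartan}) and
(\ref{qla}) give it for $\phi\gamma_i$:
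\[
d(\phi\gamma_i\chi_j)
=R_{ij}^{\alpha k}\bigl(\phi L_\alpha\chi_k-(d\phi)L_\alpha\gamma_k\bigr)
=\phi\chi_i\chi_j-(d\phi)\gamma_i\chi_j=d(\phi\gamma_i)\chi_j .
\]
Applying (\ref{cartan}) twice now gives
$d^2(\phi\gamma_j)=(d^2\phi)\gamma_j$, so $d^2=0$ by induction on the degree.
$\bullet$

\head{Remark.}The linear independence of the $\chi_i$, and with it the
injectivity of ${\bf i}$, does not follow from the Yang--Baxter equation and
(\ref{hyp}). Take $N=4$ and $R=P+r$, where $P$ is the permutation and the
nonzero components of $r$ are $r^{33}_{11}=r^{43}_{22}=1$, $r^{04}_{22}=-1$.
No upper index of $r$ occurs as a lower one, so all terms of the Yang--Baxter
equation with two or more factors $r$ vanish. The remaining terms agree for
any $r$. Condition (\ref{hyp}) holds with $t^4_{34}=t^4_{43}=1$ and the other
components zero. But (\ref{qla}) gives $\chi_3^2=0$ and
$\chi_4=\chi_4\chi_3$, so $\chi_4=0$.

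\section{Conclusion}

Propositions 1 and 2 give Propositions 4 and 5 of \cite{GIO}, for the same
explicit operator $Q$, over any field and for finite or infinite height. The
equality $Q^2=0$ holds in the algebra itself, and not only on the standard
complex. The proof also yields $\gamma_jQ+Q\gamma_j=\chi_j$ and
$\chi_jQ=Q\chi_j$. It explains the product formula as well: by (\ref{rec}),
the coefficient of $\Omega^{\otimes n}$ in $Q$ is, up to sign, the
$(n-1)$-fold braided commutator of $\gamma$ with $\chi$.

\section*{Appendix. Consistency of the standard complex}

We verify (\ref{F}) by constructing the right $\E$-module $\U\otimes\Lambda$.
Let $T$ be the free algebra on the $\gamma_i$, acting on $\U\otimes T$ by
right multiplication. Put $a\cdot\chi_j=a\chi_j$ and $a\cdot\Omega^i=0$ for
$a\in\U$. Extend these operators by induction on the degree, using (\ref{go})
and the first relation (\ref{cross}). These two relations then hold by
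construction.

Let $\rho$ be the block $(R_{i\alpha}^{\beta k})$ of $R$. Since $R$ only
displaces an index $0$, the components of the Yang--Baxter equation with lower
indices $i,j,\alpha$ and upper indices $\beta,k,l$ read
\begin{equation}\label{rho}
\sigma_1\rho_2\rho_1=\rho_2\rho_1\sigma_2 .
\end{equation}
The relations not involving $\gamma$ hold on $\U\otimes1$. If one of them
holds on $\phi$, it holds on $\phi\gamma_j$, for the following reasons.
\begin{itemize}
\item[a)] Relation (\ref{qla}) is $(1-R_1)L\p1L\p2=0$, and
\[
\gamma\p1(1-R_2)L\p2L\p3=R_1R_2(1-R_1)L\p1L\p2\gamma\p3 .
\]
\item[b)] The second relation (\ref{cross}) is the vanishing of
$K^i_\alpha=L_\alpha\Omega^i-\Omega^pR^{\beta i}_{p\alpha}L_\beta$. Moving
$\gamma_j$ to the right gives
\[
\gamma_jK^i_\alpha=
-R^{\beta k}_{j\alpha}K^p_\beta(\sigma^{-1})^{li}_{pk}\gamma_l
+\Omega^p(\sigma_1^{-1}\rho_2\rho_1-\rho_2\rho_1\sigma_2^{-1})
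^{\beta li}_{pj\alpha}L_\beta\gamma_l ,
\]
and the last term vanishes by (\ref{rho}).
\item[c)] For the second family of relations (\ref{wedge}), use (\ref{push})
and (\ref{Ag}). They depend only on (\ref{go}) and the braid relations.
\end{itemize}

It remains to see that the operators preserve the span of the elements
$a\,v\gamma_{[n]}$ with $vA_n=0$. For $\gamma_j$ this holds because $A_n$ is a
left factor of $A_{n+1}$. For $L_\alpha$ and $\Omega^i$ it follows from
\begin{align*}
\gamma_{[n]}\cdot L\p{n+1}&=\rho_n\cdots\rho_1\,
L\p1\gamma\p2\cdots\gamma\p{n+1},&
\rho_n\cdots\rho_1A'_n&=A_n\rho_n\cdots\rho_1,\\
\gamma_{[n]}\cdot\Omega^i&=\bar f_nw\,\gamma_{[n-1]}\,\delta^i\p n,&
\bar f_nwA_{n-1}&=A_nw,
\end{align*}
where $w=s_1^{-1}\cdots s_{n-1}^{-1}$ and $s=-\sigma$. The formulas on the
left iterate the definition of the operators. Those on the right come from
(\ref{rho}), and from $wA_{n-1}=A'_{n-1}w$ together with (\ref{A}).

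Thus $\U\otimes\Lambda$ is a right $\E$-module. The relations show that the
products $a\gamma_{[n]}$ span $F$ and that $\E=F+\sum_i\Omega^i\E$. The map
$e\mapsto1\cdot e$ annihilates $\sum_i\Omega^i\E$ and sends $a\gamma_{[n]}$ to
$a\otimes\gamma_{[n]}$. This proves (\ref{F}). $\bullet$

\end{document}
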